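\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\title{On the finiteness of orbifold vertex algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\newtheorem{defi}[rema]{Definition}
\newtheorem{exam}[rema]{Example}
\newtheorem{assum}[rema]{Assumption}
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}

\newcommand{\vac}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}

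\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a simple, connected graded, strongly finitely generated vertex algebra over an arbitrary field, and let $G$ be a finite automorphism group whose order is invertible in that field. We prove that $V^G$ is strongly finitely generated, that its associated variety is the quotient of that of $V$ by $G$, and that $V^G$ is $C_2$-cofinite whenever $V$ is. Over $\CC$ these are recent theorems of Riesen. Our bound on the weights of the generators does not depend on the field, and simplicity can be replaced by faithfulness of $G$ on the simple quotient. As a result the theorems hold over every commutative ring in which $\vert G\vert$ is invertible. We also show that in positive characteristic they fail for every algebraic group of positive dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Mc1}, McRae showed that when a compact group $G$ acts on a simple vertex operator algebra $V$, the $V^G$-modules inside $V$ generate a tensor category equivalent to $\mathrm{Rep}\,G$, provided they lie in some vertex tensor category. This proviso holds if $V^G$ is $C_2$-cofinite, and that paper records the conjecture that $C_2$-cofiniteness passes from $V$ to $V^G$ for every finite $G$. Miyamoto had proved this for solvable groups \cite{Mi1} and announced a general result in the preprint \cite{Mi2}. Over $\CC$, the conjecture was recently proved by Riesen \cite{Ri}, and Dong, Ren and Wang then gave a shorter argument \cite[Appendix A]{DRW}. Riesen also proved that finite orbifolds of simple vertex algebras inherit strong finite generation, which Linshaw and his collaborators had established for many families (see for instance \cite{Lin}). Together with \cite{Mc2}, his theorem settles the rationality of finite orbifolds over $\CC$.

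All of this is in characteristic $0$. But vertex algebras were defined over $\ZZ$ from the start \cite{Bo}, and their integral forms and reductions are basic objects in modular moonshine \cite{BR,Ca} and in modular representation theory \cite{DR,LM,Gr}. We know of no general finiteness theorem for orbifolds in that setting. Here we prove one. Let $V$ be a connected graded, strongly finitely generated vertex algebra over a commutative ring $K$, and let $G$ be a finite automorphism group with $\vert G\vert\in K^\times$. Suppose that $G$ acts faithfully on the simple quotient of each closed fiber of $V$. Theorem \ref{ringtheo} says that:
\begin{itemize}
\item $V^G$ is strongly finitely generated, and $V$ is $C_1$-cofinite as a $V^G$-module.
\item The map $R_{V^G}\to(R_V)^G$ of $C_2$-algebras is surjective with nil kernel.
\item If $V$ is $C_2$-cofinite, then so is $V^G$.
\end{itemize}
In particular, the $C_2$-cofiniteness conjecture holds over every field whose characteristic does not divide $\vert G\vert$. We allow non-simple $V$ because even Heisenberg vertex algebras are not simple in characteristic $p$ \cite{LM}. No conformal vector is needed.

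Positive characteristic brings a new obstacle. The approach of \cite{Ri} studies polynomials built from correlation functions and shows that they are killed by a bounded number of derivatives. In characteristic $p$, the corresponding statement about difference operators bounds only the base-$p$ digit sums of the exponents. It leaves room for terms such as $z^q$, with $q$ an arbitrarily large power of $p$. These terms do occur. In Theorem \ref{posdim} we use them to show that every algebraic group of positive dimension has an orbifold in characteristic $p$ that is not even finitely generated. So the compact Lie groups of \cite{Mc1} behave very differently from finite groups after reduction, and a proof must use the finiteness of $G$ in a new way.

Our proof has three steps. First we bound the digit sums, by an argument that is uniform in the characteristic. Next, a gap among the digits lets us treat $z_i$ and $z_i^q$ as independent variables. Finally, we show that translating the variables $z_i^q$ acts through $G$, by way of a family of orthogonal idempotents. A translation has order $p$, while $G$ has no element of order $p$, so translations act trivially.

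The framework is Riesen's. We take from \cite{Ri} the relative $C_2$-quotient, the degree bound along invariant clusters, the use of auxiliary pairs of fields, identity \eqref{second}, and the plan for deducing finiteness from a bound on derivatives. We reprove what we need in a form valid over any field. The new ingredients are the characteristic-free support argument in Lemma \ref{difference}, the last two steps above, and the passage to rings. We do not prove that $V^G$ inherits rationality in characteristic $p$, and we do not treat the case where $p$ divides $\vert G\vert$.

The paper is organized as follows. Section \ref{sec:prelim} collects facts about vertex algebras over rings, regularized products of fields, and group actions. Section \ref{sec:bound} proves the bound on derivatives. Section \ref{sec:main} deduces the main theorems and gives examples.

\section{Preliminaries}\label{sec:prelim}

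\subsection{Vertex algebras over a commutative ring}

Let $V$ be a vertex algebra over a commutative ring $K$ (see \cite{Bo,Ma}), with $Y(a,z)=\sum_n a_nz^{-n-1}$. Set $D^{(j)}a=a_{-j-1}\vac$ and $e^{tD}=\sum_{j\geq0}t^jD^{(j)}$. The commutator and iterate formulas, locality, and weak associativity hold as usual, as do
\[
Y(a,z)b=e^{zD}Y(b,-z)a,\qquad e^{tD}Y(a,z)e^{-tD}=Y(e^{tD}a,z)=Y(a,z+t).
\]
We always assume that $V$ is \emph{connected graded}: $V=\bigoplus_{m\geq0}V_m$ with $V_0=K\vac\cong K$ and $a_nV_m\subseteq V_{m+\wt a-n-1}$ for homogeneous $a$. Automorphisms are required to preserve the grading. A set of homogeneous vectors of positive weight \emph{strongly generates} $V$ if the vectors
\begin{equation}\label{word}
a^1_{-1-j_1}\cdots a^l_{-1-j_l}\vac\qquad(l\geq0,\ j_i\geq0),
\end{equation}
with all $a^i$ in that set, span $V$. For a graded subalgebra $U$, put $U_+=\bigoplus_{m>0}U_m$ and
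\[
C_1(U,V)=\spn\lbrace u_{-n}v\mid u\in U_+,\ v\in V,\ n\geq1\rbrace,\qquad
C_2(U,V)=\spn\lbrace u_{-n}v\mid u\in U_+,\ v\in V,\ n\geq2\rbrace .
\]
In characteristic $p$ it matters that all $n\geq2$ are included. Write $C_2(V)=C_2(V,V)$ and $R_V=V/C_2(V)$. We call $V$ \emph{$C_2$-cofinite} if $R_V$ is a finitely generated $K$-module.

Let $F^jV$ be the span of the vectors \eqref{word} with arbitrary $a^i\in V$ and $\sum j_i\geq j$. We use the following facts from \cite{Li}. Their proofs use only the identities listed above, which have integer coefficients, so they hold over $K$.
\begin{itemize}
\item $F^1V=C_2(V)$, and $F^jV\cap V_m=0$ for $j>m$.
\item The product $a_{-1}b$ makes $\gr V=\bigoplus_jF^jV/F^{j+1}V$ a commutative associative algebra with $\gr^0V=R_V$.
\item $D^{(j)}$ induces a map of degree $j$ on $\gr V$, and $e^{tD}:\gr V\to(\gr V)[[t]]$ is a ring homomorphism.
\item The class of \eqref{word} in degree $\sum j_i$ is $\prod_iD^{(j_i)}\bar a^i$, where $\bar a$ denotes the image of $a$ in $R_V$.
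\end{itemize}
It follows that a set of homogeneous vectors of positive weight strongly generates $V$ if and only if its image generates the algebra $R_V$.

\subsection{Regularized products of vertex operators}

Fix an integer $h\geq1$ and put $L=2h$. An \emph{input} is a homogeneous vector of weight at most $h$. For a list of inputs $a=(a_1,\dots,a_n)$, set
\[
H(a;z)=\Delta(z)\,Y(a_1,z_1)\cdots Y(a_n,z_n)\vac,\qquad\Delta(z)=\prod_{i<j}(z_i-z_j)^L .
\]
By locality, $H(a;z)$ lies in $V[[z_1,\dots,z_n]]$ and is unchanged when the pairs $(a_i,z_i)$ are permuted. A coefficient of total degree $d$ has weight $d+\sum_i\wt a_i-L\binom n2$. For a set $I$ of positions, let $I'$ be its complement and $\be_I$ its indicator vector.

\begin{lemma}\label{cluster}
In $V((t))[[z_1,\dots,z_n]]$,
\[
H(a;z+t\be_I)=\prod_{i\in I,\,j\in I'}(t+z_i-z_j)^L\;Y\big(H(a_I;z_I),t\big)H(a_{I'};z_{I'}).
\]
\end{lemma}
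\begin{proof}
We may assume $I=\lbrace1,\dots,l\rbrace$. For $b\in V$ and large $M$, locality gives
\[
P_b(z_I,u):=\prod_{i\in I}(z_i-u)^M\,Y(b,u)H(a_I;z_I)=\prod_{i\in I}(z_i-u)^M\Delta(z_I)Y(a_1,z_1)\cdots Y(a_l,z_l)e^{uD}b .
\]
The first expression has no negative powers of the $z_i$ and the second has none of $u$, so $P_b$ is a power series. Translation covariance gives $P_b(z_I+t,u+t)=e^{tD}P_b(z_I,u)$. Setting $u=-t$ and using skew-symmetry, we get
\begin{equation}\label{Pb}
P_b(z_I+t,0)=\prod_{i\in I}(z_i+t)^M\,Y\big(H(a_I;z_I),t\big)b.
\end{equation}
Write $H(a_{I'};z_{I'})=\sum_\gamma b_\gamma z_{I'}^\gamma$. Modulo a fixed power of the ideal $(z_{I'})$, one $M$ works for all the $b_\gamma$ involved, and
\[
\prod_{i\in I}z_i^M\,H(a;z)\equiv\prod_{i\in I,\,j\in I'}(z_i-z_j)^L\sum_\gamma P_{b_\gamma}(z_I,0)z_{I'}^\gamma .
\]
Replace $z_I$ by $z_I+t$, apply \eqref{Pb}, and cancel $\prod_i(z_i+t)^M$, which is a unit in $K((t))[[z]]$.
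\end{proof}

For homogeneous $x,y\in V$, define $\langle x,y\rangle\in K$ by $x_{\wt x+\wt y-1}y=\langle x,y\rangle\vac$. All higher products $x_ny$ vanish. Lemma \ref{cluster} with $z_I=(w,0)$ therefore gives the \emph{collision formula}
\begin{equation}\label{collision}
H(x,y,a;\,t+w,t,z)=w^{L-\wt x-\wt y}\Big(\langle x,y\rangle\prod_{j=1}^n(t-z_j)^{2L}\,H(a;z)+O(w)\Big)
\end{equation}
for inputs $x,y$. Thus $\langle x,y\rangle H(a;z)$ is the coefficient of $w^{L-\wt x-\wt y}t^{2Ln}$ in the left side.

\subsection{Nondegenerate group actions}

Let $G$ be a finite group of order $r$ acting on $V$, with $r\in K^\times$, and put $U=V^G$. Averaging over $G$ shows that $U\cap C_2(U,V)=C_2(U)$.

\begin{defi}
Suppose $K$ is a field. The action is \emph{nondegenerate} if for each $g\neq1$ there are homogeneous $w_g,a_g\in V$ with $\langle w_g,(1-g)a_g\rangle\neq0$. We call these vectors \emph{witnesses}. Over a general ring, the action is nondegenerate if the induced action on $V\otimes K/\mathfrak m$ is so for each maximal ideal $\mathfrak m$.
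\end{defi}

\begin{lemma}\label{simple}
Over a field, the action is nondegenerate if and only if $G$ acts faithfully on the quotient of $V$ by its largest proper graded ideal. In particular, a faithful action on a simple vertex algebra is nondegenerate.
\end{lemma}
\begin{proof}
For homogeneous $y$, weak associativity shows that the vectors $x_ny$ span a submodule of $V$ \cite[Proposition 4.5.6]{LL}. By translation covariance and skew-symmetry, the vectors $D^{(j)}(x_ny)$ then span the ideal generated by $y$. The weight zero part of this ideal is spanned by the $\langle x,y\rangle\vac$. So $y$ lies in the largest proper graded ideal exactly when $\langle x,y\rangle=0$ for all $x$.
\end{proof}

A \emph{separating family} is a finite family of pairs $(x_\nu,y_\nu)$ of homogeneous vectors such that
\begin{equation}\label{sep}
\sum_\nu\langle x_\nu,gy_\nu\rangle=\delta_{g,1}\qquad(g\in G).
\end{equation}

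\begin{lemma}\label{sepexists}
A nondegenerate action has a separating family. If $K$ is a field and there are witnesses of weight at most $h$, the family can be chosen in weights at most $5r^2h$.
\end{lemma}
\begin{proof}
Let $S$ be the $K$-span of the functions $\gamma\mapsto\langle x,\gamma y\rangle$ on $G$. First let $K$ be a field. The function $\gamma\mapsto\prod_{g\neq1}\langle w_g,(\gamma-g)a_g\rangle$ is a nonzero multiple of $\delta_{\gamma,1}$. It is a linear combination of the functions
\[
\varphi_J(\gamma)=\prod_{g\in J}\langle w_g,\gamma a_g\rangle,\qquad J\subseteq G\setminus\lbrace1\rbrace,
\]
so it is enough to show that $\varphi_J\in S$. For empty $J$, take $x=y=\vac$.

Otherwise, the coefficient of $\vac$ in $H(w_J,\gamma a_J;z)$ is a polynomial in $z$ of degree at most $4r^2h$. By repeated use of \eqref{collision}, $\varphi_J(\gamma)$ is a linear combination of its coefficients, with scalars independent of $\gamma$. Now apply Lemma \ref{cluster} with $I$ the set of positions of the $w_g$. It expresses each of these coefficients as a fixed combination of numbers $\langle x,\gamma y\rangle$, where $x$ and $y$ are coefficients of degree at most $4r^2h$ in $H(w_J;z_I)$ and $H(a_J;z_{I'})$. Such $x$ and $y$ have weight at most $5r^2h$.

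For a general ring, $S$ is stable under right translations of $G$. By the first part, $S$ maps onto the space of $K/\mathfrak m$-valued functions on $G$ for every maximal ideal $\mathfrak m$. By Nakayama's lemma, $S$ contains all functions $G\to K$.
\end{proof}

For a set $I$ of positions in a tensor product of $G$-modules, let $\Tr_I$ be the sum over $g\in G$ of the diagonal action of $g$ on the factors in $I$. We need two identities. If $G=\lbrace g_1,\dots,g_r\rbrace$, then $\sum_{g\in G}\bigotimes_{i=1}^r(gg_i^{-1}-1)a_i=0$, since each summand has a zero factor. Expanding gives Benson's identity from the proof of the Noether bound \cite{Fl,Fo}:
\begin{equation}\label{first}
a_1\otimes\cdots\otimes a_r\in\sum_{\emptyset\neq I\subseteq\lbrace1,\dots,r\rbrace}\mathrm{im}\,\Tr_I .
\end{equation}
In the same way \cite{Ri}, with $a$ in position $0$ and $b_g$ in position $g$,
\begin{equation}\label{second}
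a\otimes\bigotimes_{g\neq1}(1-g)b_g=\sum_{\gamma\in G}\gamma a\otimes\bigotimes_{g\neq1}(\gamma-g)b_g\ \in\sum_{J\subseteq G\setminus\lbrace1\rbrace}\mathrm{im}\,\Tr_{\lbrace0\rbrace\cup J}.
\end{equation}

\section{From invariant clusters to a bound on derivatives}\label{sec:bound}

\begin{assum}\label{assum}
Throughout this section:
\begin{itemize}
\item $V$ is a connected graded vertex algebra over a field $k$.
\item $G$ is a finite group of order $r\in k^\times$ acting on $V$, and $U=V^G$.
\item $(x_\nu,y_\nu)$ is a separating family whose vectors have weight at most $h$.
\end{itemize}
\end{assum}

Our goal is the following result.

\begin{theo}\label{bound}
There is an integer $m_0(r,h,n)$, independent of $k$ and $V$, with the following property. If $a^1,\dots,a^n$ are inputs, then each vector $a^1_{-1-j_1}\cdots a^n_{-1-j_n}\vac$ of weight at least $m_0(r,h,n)$ lies in $C_2(U,V)$.
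\end{theo}

The statement is unaffected by extension of scalars, so we assume that $k$ is algebraically closed. Fix $m$ and a linear functional $\lambda$ on $V$ that vanishes on $C_2(U,V)$ and on all weight spaces other than $V_m$. For any list $a$ of $l$ inputs, put
\[
f(a;z)=\lambda\big(H(a;z)\big).
\]
This is a homogeneous polynomial of degree $m+L\binom l2-\sum_i\wt a_i$. It suffices to show that $f(a;z)=0$ for lists of length $n$ when $m\geq m_0$, because $\Delta(z)$ can then be cancelled in the field $k((z_1))\cdots((z_n))$.

We extend $f$ linearly to tensors of inputs. For $u\in U$ and $v\in V$ we have $\lambda(Y(u,t)v)\in k[t^{-1}]$. Also $\sum_gH(ga_I;z_I)$ has coefficients in $U$. Hence Lemma \ref{cluster} gives, for a list of length $l$,
\begin{equation}\label{degree}
\deg_tf(\Tr_Ia;\,z+t\be_I)\leq Ll^2 .
\end{equation}

\subsection{Difference equations}

The group algebra of the additive group $k^l$ acts on polynomials in $l$ variables by translation. For $e\in k^l$, let $\fa_e$ be the ideal generated by the elements $[se]-1$ for $s\in k$. Write $\fa_I$ for $\fa_{\be_I}$ and $\fa_i$ for $\fa_{\lbrace i\rbrace}$. If $e$ is in the $k$-span of vectors $e_j$, then $\fa_e\subseteq\sum_j\fa_{e_j}$. A polynomial of degree at most $d$ along the direction $e$ is killed by $\fa_e^{d+1}$.

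\begin{lemma}\label{difference}
There is an integer $N$, depending only on $r$, $h$ and $l$, such that $\fa_i^Nf(a;z)=0$ for every list $a$ of $l$ inputs and every position $i$.
\end{lemma}
\begin{proof}
For $g\neq1$, \eqref{sep} gives $\langle x_\nu,(1-g)y_\nu\rangle\neq0$ for some $\nu$. Decomposing $y_\nu$ into eigenvectors of $g$, we find inputs $w_g,u_g$ with
\[
gu_g=\zeta_gu_g,\qquad\zeta_g\neq1,\qquad\langle w_g,u_g\rangle=1.
\]
Append to $a$ a total of $r2^r$ copies of the pair $(w_g,u_g)$ for each $g\neq1$. Let $\tilde a$ be the new list, $l'$ its length, and $P_g$ the set of positions of the copies of $u_g$. Put $\tilde f=f(\tilde a;z)$ and $d=Ll'^2$. By \eqref{collision}, $f(a;z)$ arises from $\tilde f$ by substituting for the new variables and extracting coefficients in them. These operations commute with translation of $z_i$, so it is enough to find $N$ with $\fa_i^N\tilde f=0$.

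Call a family $\cF$ of nonempty sets of positions a \emph{cover} if the tensor $\tilde a$ lies in $\sum_{I\in\cF}\mathrm{im}\,\Tr_I$. By \eqref{degree}, every cover satisfies
\begin{equation}\label{coverkills}
\Big(\prod_{I\in\cF}\fa_I^{d+1}\Big)\tilde f=0 .
\end{equation}
There are two sources of covers.
\begin{enumerate}
\item By \eqref{first}, the nonempty subsets of any set of $r$ positions form a cover.
\item Choose $B_g\subseteq P_g$ with $\zeta_g^{\vert B_g\vert}\neq1$ for each $g\neq 1$. Then $b_g=u_g^{\otimes B_g}$ is a multiple of $(1-g)b_g$. By \eqref{second}, the sets $\lbrace i\rbrace\cup\bigcup_{g\in J}B_g$, for $J\subseteq G\setminus\lbrace1\rbrace$, form a cover.
\end{enumerate}
For $\kappa\in k^{l'}$, write $\kappa_I=\sum_{j\in I}\kappa_j$.

\medskip
\textbf{Claim:} If $\kappa_i\neq0$, there is a cover all of whose members $I$ satisfy $\kappa_I\neq0$.
\medskip

If some set of $r$ positions has no nonempty subset with sum zero, a cover of the first kind works. Suppose there is no such set. Then $\kappa$ takes fewer than $2^r$ values on each $P_g$. Indeed, otherwise we could build such a set one position at a time, since at each step we need only avoid at most $r-1$ earlier positions and the at most $2^{r-1}$ values $-\kappa_I$ coming from their subsets.

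So some value $c$ occurs at $r$ positions of $P_g$. These positions contain a nonempty subset with sum zero, so either $c=0$ or $k$ has characteristic $p$ with $0<p\leq r$. Let $B_g$ consist of one of these positions in the first case, and of $p$ of them in the second. Then $\kappa_{B_g}=0$. Also $\zeta_g^{\vert B_g\vert}\neq1$, because $1$ is the only $p$th root of unity in characteristic $p$. Every member of the resulting cover of the second kind has $\kappa_I=\kappa_i$. This proves the claim.

A \emph{selection} $\sigma$ chooses one member $\sigma(\cF)$ from each cover $\cF$. By the claim, any $\kappa$ with $\kappa_{\sigma(\cF)}=0$ for all $\cF$ has $\kappa_i=0$. So $\be_{\lbrace i\rbrace}$ is in the span of at most $l'$ of the vectors $\be_{\sigma(\cF)}$, and therefore
\[
\fa_i^{l'd+1}\subseteq\sum_\cF\fa_{\sigma(\cF)}^{d+1}.
\]
Multiply these inclusions over all selections and expand the right side. A term is specified by a map $\sigma\mapsto\cF_\sigma$ and equals $\prod_\sigma\fa_{\sigma(\cF_\sigma)}^{d+1}$. For each term there is a cover $\cF$ all of whose members have the form $\sigma(\cF)$ with $\cF_\sigma=\cF$. If not, choosing a missing member from each cover would define a selection $\sigma^*$, and we would get a contradiction at the cover $\cF_{\sigma^*}$.

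Thus every term kills $\tilde f$, by \eqref{coverkills}. The number of selections is bounded in terms of $l'$, which proves the lemma.
\end{proof}

In characteristic $0$, Lemma \ref{difference} says that $f$ has degree less than $N$ in each variable. Hence $f=0$ for large $m$, and Theorem \ref{bound} follows. From now on $k$ has characteristic $p>0$.

\begin{lemma}\label{digits}
If $\fa_i^Nf=0$, then each exponent of $z_i$ in $f$ has base-$p$ digit sum less than $N$.
\end{lemma}
\begin{proof}
Apply differences with steps $s_1,\dots,s_N$ to $z_i^e$. The result is the sum of those terms of $(z_i+s_1+\dots+s_N)^e$ that are divisible by $s_1\cdots s_N$. It is homogeneous of degree $e$, so different exponents cannot cancel. If $e$ has digit sum at least $N$, then $e$ is a sum without carries of $N$ powers of $p$ and a nonnegative integer. The corresponding multinomial coefficient is nonzero modulo $p$, by Lucas's theorem. Since $k$ is infinite, the result is then nonzero for some $s_1,\dots,s_N\in k$.
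\end{proof}

\subsection{Separating the Frobenius variables}

Set $c=L(n+8)^2$, and from now on consider only lists of at most $n+8$ inputs. All the polynomials $f(a;z)$ then have degrees in $[m-c,m+c]$. By Lemmas \ref{difference} and \ref{digits}, there is an integer $C=C(r,h,n)$ such that each of their monomials is a product of at most $C$ factors of the form $z_i^{p^e}$.

\begin{lemma}\label{gap}
There is an integer $m_0$, depending only on $c$ and $C$, such that for $m\geq m_0$ one of the following holds. Either all the $f(a;z)$ vanish, or there are a power $q$ of $p$ and an integer $\rho\geq0$ with
\[
\rho+c<q,\qquad\rho<m-c,
\]
such that for every $a$,
\[
f(a;z)=\hat f(a;z;z_1^q,z_2^q,\dots)
\]
for a unique polynomial $\hat f(a;z;\eta)$ of total degree at most $\rho$ in $z$.
\end{lemma}
\begin{proof}
Take $m>c$. Suppose a positive integer $M$ is a sum of at most $C$ powers of $p$. The largest term lies in $[M/C,M]$, and this interval contains at most $1+\log_2C$ powers of $p$. By induction, the number of such representations of $M$ is bounded in terms of $C$ alone.

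Let $q_1<\dots<q_B$ be the powers of $p$ that occur in such representations of integers in $[m-c,m+c]$, and put $q_0=0$. Then $B$ is bounded in terms of $c$ and $C$. If $B=0$, all the $f(a;z)$ vanish. Otherwise $q_B\geq(m-c)/C$, so for large $m$ there is an index $j$ with $q_j>Cq_{j-1}+2c$.

Put $q=q_j$ and $\rho=Cq_{j-1}$. In any monomial of $f(a;z)$, the factors $z_i^{p^e}$ with $p^e<q$ have total degree at most $\rho$, and the other factors are powers of the $z_i^q$. This gives $\hat f$. It is unique because $\rho<q$. Finally, $\rho+2c<q\leq m+c$ gives both inequalities.
\end{proof}

Assume that $m\geq m_0$ and that we are in the second case. We will show that $\hat f$ does not depend on $\eta$ for lists of length $n$. Then $f$ is homogeneous of degree at least $m-c$ and also has degree at most $\rho$, so $f=0$.

A \emph{configuration} is a list $R$ of triples $(a_i,z_i,\eta_i)$, where the $a_i$ are inputs, the $z_i$ are independent variables, and the \emph{levels} $\eta_i$ are elements of $k$. If its length $\vert R\vert$ is at most $n+8$, set
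\[
\Phi(R)=\hat f(a;z;\eta)/\Delta(z)\in k(z).
\]
By the uniqueness of $\hat f$, this does not depend on the order of the triples. For a configuration $A$, let $gA$ be the result of applying $g$ to all its inputs. For $s\in k$, let $A[s]$ be the result of adding $s$ to all its levels.

\begin{lemma}\label{rules}
The following hold for configurations of total length at most $n+8$.
\begin{enumerate}
\item For all $s\in k$, $\sum_{g\in G}\Phi(gA[s],R)=\sum_{g\in G}\Phi(gA,R)$.
\item For all $\theta\in k$, the coefficient of $w^{-\wt x-\wt y}$ in the Laurent expansion of $\Phi\big((x,t+w,\theta),(y,t,\theta),R\big)$ at $w=0$ is $\langle x,y\rangle\Phi(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $I$ be the set of positions of $A$ and consider $\hat f(\Tr_Ia;\,z+t\be_I;\,\eta+s\be_I)$, with $s$ and $\eta$ as variables. Its total degree in $(z,t)$ is less than $q$. So the substitution $\eta_i=z_i^q$, $s=t^q$ sends distinct monomials to distinct monomials. The result of the substitution is $f(\Tr_Ia;z+t\be_I)$, which has degree at most $c<q$ in $t$ by \eqref{degree}. Hence no monomial involves $s$. Now set $t=0$.

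For (2), put $e=L-\wt x-\wt y$, so that $0\leq e<q$. Since $(t+w)^q\equiv t^q$ modulo $w^{e+1}$, formula \eqref{collision} shows that
\[
\hat f(x,y,a;\,t+w,t,z;\,\theta,\theta,\eta)\equiv w^e\langle x,y\rangle\prod_j(t-z_j)^{2L}\hat f(a;z;\eta)\pmod{w^{e+1}}
\]
holds after substituting $\theta=t^q$ and $\eta_j=z_j^q$. Both sides have degree at most $\rho+c<q$ in $t$ and in each $z_j$. So the congruence already holds before the substitution. Now divide by $\Delta$.
\end{proof}

\subsection{Independence of the Frobenius variables}

For $g\in G$ and levels $\alpha,\beta$, we define a symbol $[g]_{\alpha,\beta}$ that can be inserted into $\Phi$:
\[
\Phi([g]_{\alpha,\beta},R)=\sum_\nu\mathrm{Coeff}_{w^{-\wt x_\nu-\wt y_\nu}}\Phi\big((x_\nu,t+w,\alpha),(gy_\nu,t,\beta),R\big).
\]
This is a rational function of the \emph{position} $t$ of the symbol and the variables of $R$. A symbol counts as two entries of a configuration.

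Several symbols may be inserted at once, each with its own variables $t,w$. The order of coefficient extraction does not matter, since $\Phi$ has a joint Laurent expansion in the variables $w$ whose coefficients are rational in the remaining variables. For the same reason, an identity valid for all configurations $R$ stays valid when $R$ contains symbols. By \eqref{sep} and Lemma \ref{rules}(2),
\begin{equation}\label{equal}
\Phi([g]_{\alpha,\alpha},R)=\delta_{g,1}\Phi(R).
\end{equation}

\begin{propo}\label{indep}
If $\vert A\vert+\vert R\vert\leq n$, then $\Phi(A[s],R)=\Phi(A,R)$ for all $s\in k$.
\end{propo}
\begin{proof}
Fix $s$ and write $b_g=[g]_{s,0}$. We show that the $b_g$ behave as orthogonal idempotents through which the shift by $s$ acts.

\medskip
\textbf{Step 1: The shift acts through $G$.} Let $\vert A\vert+\vert R\vert\leq n+6$. By \eqref{equal},
\[
\Phi(A[s],R)=\sum_g\Phi([g]_{s,s},gA[s],R).
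\]
For each $\nu$, apply Lemma \ref{rules}(1) to the cluster made of $(y_\nu,t,0)$ and $A$, leaving $x_\nu$ at level $s$. This gives
\begin{equation}\label{transfer}
\Phi(A[s],R)=\sum_g\Phi(b_g,gA,R).
\end{equation}

\textbf{Step 2: The position of $b_g$ is irrelevant.} Let $\vert R\vert\leq n+4$. Apply \eqref{transfer} with $A=(\gamma^{-1}y_\nu,t',0)$ and with $(x_\nu,t'+w',0)$ added to $R$. Extract the coefficient in $w'$ and sum over $\nu$. Using \eqref{equal}, we get
\begin{equation}\label{position}
\Phi([\gamma^{-1}]_{0,s},R)=\sum_g\Phi(b_g,[g\gamma^{-1}]_{0,0},R)=\Phi(b_\gamma,R).
\end{equation}
The left side does not involve the position of $b_\gamma$, so neither does the right side.

\medskip
\textbf{Step 3: Orthogonality.} Let $\vert R\vert\leq n+2$. Apply \eqref{transfer} with $A$ consisting of the two inputs $\gamma^{-1}\gamma'y_\nu$ and $\gamma^{-1}y_\mu$, both at level $0$. Add their partners $x_\nu$ and $x_\mu$ to $R$, at levels $s$ and $0$ respectively. Extracting coefficients and summing over $\nu,\mu$ gives
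\[
\Phi([\gamma^{-1}\gamma']_{s,s},[\gamma^{-1}]_{0,s},R)=\sum_g\Phi(b_g,[g\gamma^{-1}\gamma']_{s,0},[g\gamma^{-1}]_{0,0},R).
\]
By \eqref{equal} and \eqref{position}, this says
\begin{equation}\label{orth}
\delta_{\gamma,\gamma'}\Phi(b_\gamma,R)=\Phi(b_\gamma,b_{\gamma'},R).
\end{equation}

\textbf{Step 4: Iteration.} We claim that for $j\geq1$ and $\vert A\vert+\vert R\vert\leq n+2$,
\begin{equation}\label{iterate}
\Phi(A[js],R)=\sum_g\Phi(b_g,g^jA,R).
\end{equation}
The case $j=1$ is \eqref{transfer}. Given the case $j$, apply it to $A[s]$ and then use \eqref{transfer} and \eqref{orth}:
\[
\Phi(A[(j+1)s],R)=\sum_g\Phi(b_g,g^jA[s],R)=\sum_{g,g'}\Phi(b_g,b_{g'},g'g^jA,R)=\sum_g\Phi(b_g,g^{j+1}A,R).
\]
Note that the lengths of the configurations used do not grow with $j$.

\medskip
\textbf{Step 5: The shift has order $p$.} Let $\vert R\vert\leq n$. Take $j=p$ in \eqref{iterate}, so that $A[js]=A$. Use $A=(\gamma^{-p}y_\nu,t',0)$, with $(x_\nu,t'+w',0)$ added to $R$. Extracting coefficients as in Step 2 gives
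\[
\delta_{\gamma^p,1}\Phi(R)=\sum_g\delta_{g^p,\gamma^p}\Phi(b_g,R).
\]
Since $p$ does not divide $r$, the map $g\mapsto g^p$ is a bijection of $G$. Hence $\Phi(b_\gamma,R)=\delta_{\gamma,1}\Phi(R)$. Substituting this into \eqref{transfer} proves the proposition.
\end{proof}

Taking $A$ to be a single triple shows that $\hat f(a;z;\eta)$ does not depend on $\eta$ for lists of length $n$. As noted after Lemma \ref{gap}, this forces $f(a;z)=0$. The integer $m_0$ of Lemma \ref{gap} does not depend on $p$, so the proof of Theorem \ref{bound} is complete.

\section{The main theorems}\label{sec:main}

\subsection{Orbifolds over a field}

\begin{theo}\label{fieldtheo}
There is a function $\beta(r,h)$ with the following property. Let $V$ be a connected graded, strongly finitely generated vertex algebra over any field $k$. Let $G$ be a finite group of order $r\in k^\times$ acting nondegenerately on $V$, and put $U=V^G$. Suppose that $V$ has strong generators and witnesses of weight at most $h$. Then:
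\begin{enumerate}
\item $U$ is strongly generated by finitely many vectors of weight less than $\beta(r,h)$, and $V_m\subseteq C_1(U,V)$ for $m\geq\beta(r,h)$.
\item The natural map $R_U\to(R_V)^G$ is surjective and has nilpotent kernel.
\end{enumerate}
\end{theo}
\begin{proof}
By Lemma \ref{sepexists}, Assumption \ref{assum} holds with $5r^2h$ in place of $h$. Put $\beta=\max_{1\leq n\leq r}m_0(r,5r^2h,n)$; we may assume $\beta\geq1$.

The algebra $A=\gr V$ is generated by the $G$-stable space $X$ spanned by the $D^{(j)}\bar a$ with $j\geq0$ and $0<\wt a\leq h$. Since $r$ is invertible, $A^G$ is the associated graded algebra of $U$ for the filtration $U\cap F^jV$. Let $B\subseteq A^G$ be the subalgebra generated by the elements $\sum_gg(\xi_1\cdots\xi_l)$ with $\xi_i\in X$ and $1\leq l\leq r$. By \eqref{first} and induction on the number of factors, $A$ is spanned as a $B$-module by products of fewer than $r$ elements of $X$. Averaging over $G$ gives $A^G=B$.

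The filtration is finite on each weight space. So $U$ is spanned by iterated $(-1)$-products of the vectors
\begin{equation}\label{traces}
\sum_{g\in G}g\big(a^1_{-1-j_1}\cdots a^l_{-1-j_l}\vac\big),\qquad 1\leq l\leq r,\quad0<\wt a^i\leq h .
\end{equation}
By Theorem \ref{bound}, those of weight at least $\beta$ lie in $U\cap C_2(U,V)=C_2(U)$. Hence $R_U$ is generated in weights less than $\beta$, and $U$ is strongly generated in those weights. The weight spaces are finite dimensional, so finitely many generators suffice.

Likewise, $V$ is spanned modulo $C_1(U,V)$ by the vectors \eqref{word} with $l<r$ and $0<\wt a^i\leq h$. Those of weight at least $\beta$ lie in $C_2(U,V)\subseteq C_1(U,V)$. This proves (1).

In (2), surjectivity follows by averaging. Let $\mathfrak j\subseteq A$ be the ideal generated by the $D^{(j)}\bar u$ with $j\geq1$ and $u\in U$. For $\bar a\in R_V$, the polynomial $P(T)=\prod_g(T-g\bar a)$ has coefficients in $(R_V)^G$. Applying $e^{tD}$ to $P(\bar a)=0$ gives
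\[
\prod_g\big(e^{tD}\bar a-g\bar a\big)\equiv0\pmod{\mathfrak j[[t]]}.
\]
Modulo any prime ideal containing $\mathfrak j$, one of the factors vanishes, so $e^{tD}\bar a$ is constant in $t$. Therefore $\gr^jV\subseteq\sqrt{\mathfrak j}$ for all $j\geq1$.

Let $\bar B=B/\gr C_2(U)$, where $C_2(U)$ has the induced filtration. Averaging shows that $\mathfrak j\cap B$ is generated as an ideal of $B$ by the $D^{(j)}\bar u$. These are classes of the vectors $u_{-j-1}\vac\in C_2(U)$, so $\mathfrak j\cap B$ maps to zero in $\bar B$. The algebra $\bar B$ is generated by the classes of finitely many vectors \eqref{traces}, and we have just seen that those of positive filtration degree are nilpotent.

So $\bar B$ vanishes in all filtration degrees greater than or equal to some $j_0$. This means $U\cap F^{j_0}V\subseteq C_2(U)$. The kernel in (2) is $(U\cap F^1V)/C_2(U)$, and its $j_0$th power is therefore zero.
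\end{proof}

\subsection{Orbifolds over a commutative ring}

\begin{theo}\label{ringtheo}
Let $V$ be a connected graded, strongly finitely generated vertex algebra over a commutative ring $K$. Let $G$ be a finite group with $\vert G\vert\in K^\times$ acting nondegenerately on $V$. Then:
\begin{enumerate}
\item $V^G$ is strongly finitely generated, and $V/C_1(V^G,V)$ is a finitely generated $K$-module.
\item The map $R_{V^G}\to(R_V)^G$ is surjective, and every element of its kernel is nilpotent.
\item If $V$ is $C_2$-cofinite, then so is $V^G$.
\end{enumerate}
\end{theo}
\begin{proof}
Put $U=V^G$. By Lemma \ref{sepexists}, there is a separating family over $K$. Let $h$ bound the weights of this family and of a finite set of strong generators. For every homomorphism from $K$ to a field $k$, Theorem \ref{fieldtheo} applies to $V\otimes k$ with the same $\beta=\beta(\vert G\vert,h)$.

Each $V_m$ is a finitely generated $K$-module, and so is its direct summand $U_m$. The formation of $U$, of $R_U$, of $(R_U)_+/(R_U)_+^2$, and of $V/C_1(U,V)$ commutes with base change. In weights $m\geq\beta$, the last two modules vanish modulo every maximal ideal of $K$. By Nakayama's lemma they vanish in those weights. This proves (1).

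For (2), surjectivity again follows by averaging. Let $x$ be in the kernel and let $\mathfrak P$ be a prime ideal of $R_U$, with residue field $k$ at the underlying prime of $K$. The map from $R_U$ to the fraction field of $R_U/\mathfrak P$ factors through $R_U\otimes k=R_{U\otimes k}$. The image of $x$ there is nilpotent by Theorem \ref{fieldtheo}(2). So $x$ lies in every prime ideal of $R_U$.

If $V$ is $C_2$-cofinite, then $R_V$ vanishes in large weights. By (2), each of the finitely many positive-weight generators of $R_U$ is then nilpotent. This proves (3).
\end{proof}

With Lemma \ref{simple}, after replacing $G$ by its image in $\mathrm{Aut}\,V$, we obtain:

\begin{corol}\label{conj}
Let $V$ be a simple, connected graded vertex algebra over any field $k$, and let $G$ be a finite group acting on $V$ with $\vert G\vert\in k^\times$. If $V$ is strongly finitely generated, then so is $V^G$, and
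\[
(\mathrm{Spec}\,R_{V^G})_{\mathrm{red}}\cong(\mathrm{Spec}\,R_V)_{\mathrm{red}}/G.
\]
If $V$ is $C_2$-cofinite, then so is $V^G$.
\end{corol}

\begin{rema}
Nondegeneracy cannot be dropped. In characteristic other than $2$, let $V$ be the commutative vertex algebra $k[x,D^{(1)}x,D^{(2)}x,\dots]$ with $\wt x=1$, and let $\ZZ/2\ZZ$ act by $x\mapsto-x$. The quadratic invariants of weight $m$ form a space of dimension $\lfloor m/2\rfloor$. Finitely many invariants and their derivatives span a subspace of bounded dimension in it. So the orbifold is not finitely generated.
\end{rema}

\subsection{Examples and applications}

\begin{exam}
Let $\mathfrak g$ be a finite-dimensional Lie algebra over a field, with a nondegenerate invariant symmetric form $\kappa$. Let $G$ be a finite group of automorphisms of $(\mathfrak g,\kappa)$ whose order is invertible. On the weight one space of the universal affine vertex algebra $V^\kappa(\mathfrak g)$, the pairing $\langle\cdot,\cdot\rangle$ equals $\kappa$. So the action is nondegenerate with $h=1$, whether or not $V^\kappa(\mathfrak g)$ is simple. Hence $V^\kappa(\mathfrak g)^G$ is strongly generated in weights less than $\beta(\vert G\vert,1)$, for all $\mathfrak g$, all $\kappa$, and all such fields.

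Theorem \ref{ringtheo} also gives information in characteristic $0$. Applied over $\CC[\ell,\ell^{-1}]$ to the form $\ell\kappa$, it yields one finite set of invariants that strongly generates the orbifold at every nonzero level $\ell$. For simple $\mathfrak g$ this includes the critical level and the positive integers. Generic levels were treated in \cite{Lin}.
\end{exam}

\begin{exam}
Let $W$ be a connected graded $C_2$-cofinite vertex algebra over a field of characteristic $p>n$, and suppose that its simple graded quotient is not one dimensional. Choose $x,y$ of positive weight with $\langle x,y\rangle\neq0$. Placing them in a tensor factor moved by a given permutation gives witnesses for the action of $S_n$ on $W^{\otimes n}$. So $(W^{\otimes n})^G$ is $C_2$-cofinite for every $G\leq S_n$.
\end{exam}

Finally, we show that the Frobenius terms removed in Proposition \ref{indep} are a real obstruction once $G$ is infinite.

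\begin{theo}\label{posdim}
Let $G$ be a linear algebraic group of positive dimension over an algebraically closed field $k$ of characteristic $p>0$. Then $G$ acts faithfully on a simple, connected graded, $C_2$-cofinite vertex algebra $V$ such that $V^G$ is not finitely generated.
\end{theo}
\begin{proof}
Embed $G$ as a closed subgroup of $GL(E)$, and give $\mathfrak h=E\oplus E^*$ its hyperbolic form. Let $V$ be the quotient of the Heisenberg vertex algebra of $\mathfrak h$ by the ideal generated by the elements $\alpha_{-np}\vac$ and $\alpha_{-n}^p\vac$, for $\alpha\in\mathfrak h$ and $n\geq1$ (see \cite{LM}). On $V$ we have
\[
[\alpha_m,\alpha'_n]=m(\alpha,\alpha')\delta_{m+n,0},\qquad \alpha_n=0\ \text{ if }p\mid n.
\]
The space $V$ is a truncated polynomial algebra on which the remaining positive modes act as nonzero multiples of partial derivatives. So $V$ is simple. It is $C_2$-cofinite because $R_V$ is generated by $\mathfrak h$, and $\bar\alpha^p=0$ for all $\alpha\in\mathfrak h$.

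Choose $0\neq X\in\mathrm{Lie}\,G$, a basis $a_i$ of $E$ with dual basis $b_i$, and a power $q>1$ of $p$. Define
\[
\delta=\sum_i\sum_{n\in\ZZ,\ p\nmid n}n^{-1}(Xa_i)_{q-n}(b_i)_n .
\]
The two factors in each term commute, and at least one of them is a positive mode. So $\delta$ is a well-defined operator on $V$ with $\delta\vac=0$. Since $q=0$ in $k$, the commutation relations give $[\delta,\alpha_n]=(X\alpha)_{n+q}$ for all $\alpha\in\mathfrak h$. That is, $[\delta,Y(\alpha,z)]=z^qY(X\alpha,z)$.

We claim that
\begin{equation}\label{gauge}
[\delta,Y(v,z)]=z^qY(Xv,z)\qquad\text{whenever }\wt v<q .
\end{equation}
This is clear for $v=\vac$. Let $v=\alpha_{-n}v'$ with $n\geq1$, and assume \eqref{gauge} for $v'$. By weak associativity, $Y(v,z)$ is the coefficient of $w^{\wt v}$ in
\[
\big((z_1-z)^{\wt v'+1}Y(\alpha,z_1)Y(v',z)\big)\big\vert_{z_1=z+w}.
\]
Take the commutator with $\delta$. Since $z_1^q=z^q+w^q$ and $\wt v<q$, the term $w^q$ does not contribute to this coefficient. This gives \eqref{gauge} for $v$.

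Vectors in $V^G$ are killed by $X$. So $\delta$ commutes with the fields of all invariants of weight less than $q$, and hence it kills the subalgebra that they generate. But $u=\sum_i(a_i)_{-q-1}(b_i)_{-1}\vac$ is invariant, and
\[
\delta u=\sum_i(Xa_i)_{-1}(b_i)_{-1}\vac\neq0 .
\]
Since $q$ can be arbitrarily large, $V^G$ is not finitely generated.
\end{proof}

\end{document}
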